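# A short proof that initial data with zero energy lie in Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Lee deduced the zero-energy rigidity statement of the spacetime positive mass theorem from the inequality $E\ge|P|$ for nearby data, in all dimensions and allowing a weakly outer trapped boundary. We give a short proof of their theorem and remove its $C^5\times C^4$ regularity hypothesis. One scalar Poisson equation and the Hahn–Banach theorem produce $n+1$ lapse-shift pairs. The Bianchi identities and Gronwall's inequality show that these form a parallel frame, which integrates to the embedding.

## 1. Introduction

### The theorem

Fix $n\ge3$, $\frac{n-2}{2}<q<n-2$ and $0<\alpha<1$. Let $M$ be a connected smooth $n$-manifold with compact, possibly empty, boundary. Outside a compact set, $M$ is a nonempty finite union of ends diffeomorphic to $\mathbb R^n\setminus\bar B_1$. Let $g_{\mathbb E}$ be a smooth metric and $r\ge1$ a smooth function, equal to the Euclidean metric and to $|x|$ far out in each end. Write
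$$\mathcal B=C^{2,\alpha}_{-q}\times C^{1,\alpha}_{-1-q}$$
for the usual weighted Hölder space of pairs of symmetric 2-tensors.

An initial data set $(g,k)$ on $M$ is *complete asymptotically flat* if $(g-g_{\mathbb E},k)\in\mathcal B$ and the densities
$$\mu=\tfrac12\big(\mathrm{Scal}_g-|k|^2+\tau^2\big),\qquad J=\operatorname{div}k-d\tau\qquad(\tau=\operatorname{tr}_gk)$$
are integrable. We call such data *admissible* if moreover
$$\mu\ge|J|\ \text{ on }M,\qquad \theta:=H+\operatorname{tr}_{\partial M}k\le0\ \text{ on }\partial M .$$
Here $H=\operatorname{div}_{\partial M}\nu$, and the unit normal $\nu$ points into $M$. Choose an end, and let $(E,P)$ be its ADM energy-momentum.

**Theorem.** *Let $(M,g,k)$ be admissible. Suppose that all admissible data in some $\mathcal B$-neighbourhood of $(g,k)$ satisfy $E\ge|P|$ in the chosen end. Then $E>0$, unless $\partial M=\emptyset$ and $(M,g)$ embeds isometrically in Minkowski space with second fundamental form $k$. In that case $E=|P|=0$.*

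With the additional hypothesis that $(g,k)$ is locally $C^5\times C^4$, this is the main theorem of Huang and Lee [HL3, Theorem 1.4]. As in [HL3], it can be combined with the earlier result that $E=|P|$ implies $E=0$ under stronger decay [HL1, LLU]. We do not use that result.

### Previous proofs

Zero-energy rigidity was proved with the Jang equation by Schoen–Yau for $n=3$ [SY] and by Eichmair for $n\le7$ [E]. Beig–Chruściel [BC] and Chruściel–Maerten [CM] proved it for spin manifolds using Witten's spinors. For $n=3$ there are proofs using spacetime harmonic functions [HKK, HZ]. Each of these arguments depends on a particular proof of the inequality.

Huang and Lee [HL3] were the first to use only the inequality itself, and theirs is the simplest proof I know in that generality. Hirsch and Huang [HH] later showed that boundaryless data with $E=|P|$ lie in a pp-wave. Their proof also rests on [HL2] and also assumes $C^5\times C^4$ regularity. For the inequality in all dimensions see [HKLZ] and [T]. The asymptotically flat rigidity statement in [HKLZ] is taken from earlier work, including [HH].

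### What is new

We keep the variational idea of Bartnik [B2] and Huang–Lee, and replace each main step by a more elementary one.

| Step | In [HL3] | Here |
|---|---|---|
| Multipliers | Surjectivity of the linearized constraint system, the Lagrange multiplier theorem, and an extension of $E\ge\lvert P\rvert$ to Sobolev data | One scalar linear equation and Hahn–Banach |
| Vacuum | Theorem 4.1 of [HL2], that paper's main technical result, and its Corollary 6.6 | Immediate from $\mu N+J(X)=0$ |
| Flatness | Killing development, extension of lapse-shift pairs to Killing fields, and unique continuation for their commutators | Bianchi and Gronwall, on $M$ itself |
| No boundary | A Lorentzian Frankel theorem, proved by causality theory | The boundary term in Green's identity |
| Embedding | Lorentzian geodesic completeness and Killing–Hopf | Projection onto $\mathbb R^n$ |

We solve no nonlinear equation, construct no spacetime development, and use no result of [HL1, HL2, HL3, HH].

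Several ingredients have precedents.

- The operator $L$ below is, in essence, the linearization of the modified constraint operator of Corvino and Huang [CH].
- Jaracz [J] obtained the strict energy condition by a conformal change, using a semilinear equation.
- Deriving multipliers from a strictly feasible direction is Slater's classical argument. Causal multipliers appear in [HH], and [O] obtains such a multiplier together with its horizon boundary conditions.
- The asymptotics in Lemma 2 are of the type studied in [BC].
- Section 5 adapts the Killing-field identities of Kostant [K] and Nomizu [N] to initial data. Finishing with the Gauss–Codazzi equations follows [HZ].

### Results used

Besides textbook analysis and geometry, and the existence of the ADM limits, we use two standard facts.

**(A)** For $p>n$, the map $f\mapsto(\Delta f,\partial_\nu f)$ is an isomorphism $W^{2,p}_{-q}(M)\to L^p_{-2-q}(M)\times W^{1-1/p,p}(\partial M)$ [B1, M]. By Schauder estimates, if $\rho$ is a constant multiple of $r^{-n-\varepsilon}$ with $\varepsilon>0$, there is thus $f\in C^{2,\alpha}_{-q}$ with $\Delta f=\rho$ on $M$ and $\partial_\nu f=1$ on $\partial M$.

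**(B)** The energy $E$ is a dimensional constant times $\lim_{R\to\infty}\int_{r=R}(\mathrm{Ric}-\frac12\mathrm{Scal}\,g)(x^i\partial_i,\nu_R)$, where $\nu_R$ is the outward unit normal [MT]. This is needed only for the last sentence of the theorem.

## 2. The linearized constraints

We use $g$ to identify vectors with covectors and symmetric tensors with endomorphisms. Fix $0<\varepsilon<\min\{1,\,2q+2-n\}$. Since $q<n-2$, the number $\sigma=q-\varepsilon$ is positive. Let $\rho$ be a positive constant multiple of $r^{-n-\varepsilon}$, chosen so that
$$|k|^2\le\rho,\qquad r^{-2-2q}=O(\rho),\qquad r^{-n-q}=o(\rho).$$

For $v=(h,w)\in\mathcal B$, define the Euclidean fluxes in the chosen end, when they exist, by
$$\mathbb P_0(v)=\tfrac12\lim_{R\to\infty}\int_{r=R}(\partial_ih_{ij}-\partial_jh_{ii})\frac{x^j}{R},\qquad \mathbb P_i(v)=\lim_{R\to\infty}\int_{r=R}(w_{ij}-w_{ll}\delta_{ij})\frac{x^j}{R}.$$
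Then $\mathbb P$ is linear, and $\mathbb P(g-g_{\mathbb E},k)=(n-1)\omega_{n-1}(E,P)$, where $\omega_{n-1}=|S^{n-1}|$.

Put $\mathcal C=(\mu,J)$. For a function $\bar\mu$, a 1-form $\bar J$, and a lapse-shift pair $Y=(N,X)$ (a function and a vector field), write
$$|(\bar\mu,\bar J)|=|\bar\mu|+|\bar J|,\qquad m(\bar\mu,\bar J)=\bar\mu-|\bar J|,\qquad(\bar\mu,\bar J)\cdot Y=\bar\mu N+\bar J(X).$$
The function $m$ is superadditive and positively homogeneous, and $m\ge-|\cdot|$.

Along the straight line $(g_t,k_t)=(g,k)+tv$, set
$$\mathcal C_t=\big(\mu_t,\ J_t\circ(I+th)^{-1/2}\big).$$
The second entry has $g$-norm $|J_t|_{g_t}$. So the dominant energy condition for $(g_t,k_t)$ says $m(\mathcal C_t)\ge0$.

In coordinates, $\mathcal C_t$ is a sum of terms linear in $(\partial^2g_t,\partial k_t)$ or quadratic in $(\partial g_t,k_t)$, with coefficients smooth in $(g,g_t)$. Its second $t$-derivative is therefore $O(r^{-2-2q})$. For fixed $v$ and small $t$, this gives
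$$\mathcal C_t=\mathcal C+t\,Lv+O(t^2\rho),\qquad Lv=\big(\dot\mu,\ \dot J-\tfrac12hJ\big),\tag{1}$$
uniformly on $M$. The usual variation formulas are
$$\begin{aligned}
2\dot\mu&=\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h-\langle h,\mathrm{Ric}+2\tau k-2k^2\rangle+2\langle w,\tau g-k\rangle,\\
\dot J_i&=(\operatorname{div}w-d\operatorname{tr}w)_i-h^{jl}(\nabla_jk_{li}-\nabla_ik_{jl})-k_i^j(\operatorname{div}h-\tfrac12d\operatorname{tr}h)_j+\tfrac12k^{jl}\nabla_ih_{jl}.
\end{aligned}\tag{2}$$
Let $\theta'(v)$ be the first variation of $\theta$. At each boundary point it is linear in the values of $h$, $\nabla h$ and $\operatorname{tr}_{\partial M}w$.

For $Y=(N,X)$ put
$$S=\tfrac12\mathcal L_Xg+Nk,\qquad T=\nabla^2N+\mathcal L_Xk-N(\mathrm{Ric}+\tau k-2k^2).$$
Up to a divergence, the terms of $2\dot J(X)$ containing $h$ equal $\langle h,\mathcal L_Xk-\operatorname{div}(kX)g-(\operatorname{div}X)k\rangle$. Integrating the other terms of (2) by parts gives Green's identity
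$$\begin{aligned}
Lv\cdot Y={}&\langle w,(\operatorname{tr}S)g-S\rangle+\operatorname{div}\mathbb U\\
&+\tfrac12\big\langle h,\ T-(\Delta N+\operatorname{div}(kX))g-(\operatorname{tr}S)k-J\odot X\big\rangle .
\end{aligned}\tag{3}$$
Here $J\odot X=\frac12(J\otimes X+X\otimes J)$ and
$$\mathbb U=\tfrac12N(\operatorname{div}h-d\operatorname{tr}h)+wX-(\operatorname{tr}w)X+O\big(|h|(|dN|+|k||X|)\big).$$
Taking the trace of $T$ gives $\Delta N+\operatorname{div}(kX)=\operatorname{tr}T+2\mu N+J(X)-\langle k,S\rangle$. Hence the adjoint equation $L^*Y=0$ is equivalent to
$$S=0,\qquad T-(\operatorname{tr}T)g=\big(2\mu N+J(X)\big)g+J\odot X.\tag{4}$$
Where $\mathcal C=0$, it says $S=T=0$.

## 3. The basic estimate

The hypothesis applied to $(g,k)$ itself gives $E\ge|P|$. **Until the last paragraph of Section 6, assume $E=0$.** Then $P=0$. Consider the vector space
$$\mathcal V=\{v\in\mathcal B:\ Lv=o(\rho)\text{ in every end, and }\theta'(v)=0\text{ on }\partial M\}.$$

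**Lemma 1.** *There is a constant $C$ with the following property. For every $v\in\mathcal V$ and every continuous compactly supported function $\phi$ on $M$, the flux $\mathbb P(v)$ exists and*
$$|\mathbb P_a(v)|\le C\sup_M\rho^{-1}|Lv+\phi\,\mathcal C|,\qquad a=0,\dots,n.$$

*Proof.* We first find one direction that strictly improves both admissibility inequalities. Take $f$ from (A). For a constant $\lambda>0$, put
$$u=\lambda(1-e^f),\qquad v_0=(2ug,\,uk)\in\mathcal B.$$
This is the velocity of the conformal family $(e^{2tu}g,e^{tu}k)$. By (2),
$$G:=Lv_0+2u\,\mathcal C=(n-1)(-\Delta u,\ k\nabla u)=(n-1)\lambda e^f\big(\rho+|\nabla f|^2,\ -k\nabla f\big).$$
Thus $G=O(\rho)$. Since $|k\nabla f|\le|\nabla f|^2+\rho/4$ and $f$ is bounded, we can fix $\lambda$ so that $m(G)\ge2\rho$. On the boundary,
$$\theta'(v_0)=-u\theta+(n-1)\partial_\nu u=-u\theta-(n-1)\lambda e^f .$$

By scaling, it suffices to bound $\mathbb P_a(v)$ when $|Lv+\phi\mathcal C|\le\rho$. For the data $(g,k)+t(v_0\pm v)$, expansion (1) and the boundary formula give
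$$\begin{aligned}
\mathcal C_t&=(1-2tu\mp t\phi)\,\mathcal C+tG\pm t(Lv+\phi\mathcal C)+O(t^2\rho),\\
\theta_t&=(1-tu)\theta-t(n-1)\lambda e^f+O(t^2).
\end{aligned}$$
For small $t>0$, it follows that $\mathcal C_t$ is integrable, that $\theta_t<0$, and that
$$m(\mathcal C_t)\ge 2t\rho-t\rho-O(t^2\rho)\ge0 .$$
So these data are admissible, and they converge to $(g,k)$ in $\mathcal B$ as $t\to0$.

Because $(E,P)=0$, their energy-momentum is a positive multiple of $\mathbb P(v_0\pm v)$. In particular both of these fluxes exist, and hence so do $\mathbb P(v_0)$ and $\mathbb P(v)$. The hypothesis gives $|\mathbb P_a(v_0\pm v)|\le\mathbb P_0(v_0\pm v)$. Adding the two inequalities yields $|\mathbb P_a(v)|\le\mathbb P_0(v_0)=:C$. ∎

## 4. The multipliers

Let $M^\circ$ be the interior of $M$. If $\partial M\neq\emptyset$, let $s\ge0$ be a smooth collar coordinate with $\partial M=\{s=0\}$.

**Lemma 2.** *There are $C^2$ solutions $Y_a=(N_a,X_a)$, $a=0,\dots,n$, of (4) on $M^\circ$ such that $\rho|Y_a|$ is integrable and*
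$$\mathcal C\cdot Y_a=0,\qquad \mathbb P_a(v)=\int_{M^\circ}Lv\cdot Y_a\,dV_g\quad\text{for all }v\in\mathcal V.\tag{5}$$
*In the chosen end, $Y_0\to(1,0)$, $Y_i\to(0,\partial_i)$ and $\partial Y_a=O(r^{-1-\sigma})$.*

*Proof.* **Existence.** Fix $a$. By Lemma 1,
$$\rho^{-1}(Lv+\phi\mathcal C)\longmapsto\mathbb P_a(v)$$
is a well-defined bounded linear functional on a subspace of the continuous sections of $\mathbb R\oplus T^*M$ that vanish at infinity. The Hahn–Banach and Riesz theorems give a Radon measure $Y$ on $M$, with values in $\mathbb R\oplus TM$, such that
$$\int_M\rho\,d|Y|<\infty,\qquad \mathbb P_a(v)=\int_M(Lv+\phi\mathcal C)\cdot dY.\tag{6}$$
Taking $v=0$ gives $\mathcal C\cdot Y=0$.

**The measure vanishes on $\partial M$.** Let $\chi$ be smooth and compactly supported on $[0,\infty)$, with $\chi(s)=s^2/2$ near $0$. For a smooth function $\psi$, a smooth symmetric tensor $z$ and small $t>0$, take
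$$v_t=\big(t^2\chi(s/t)\,\psi g,\ \ t\chi'(s/t)\,z\big).$$
Here $h$, $\nabla h$ and $w$ vanish on $\partial M$. So $v_t\in\mathcal V$, and $\mathbb P(v_t)=0$. The sections $Lv_t$ are uniformly bounded and their supports shrink to $\partial M$. On $\partial M$, (2) gives
$$Lv_t=\big(\tfrac{1-n}{2}\psi|\nabla s|^2,\ (z-(\operatorname{tr}z)g)\nabla s\big).$$
By (6) and dominated convergence, $Y|_{\partial M}$ annihilates these boundary values. They are uniformly dense among continuous sections, so $Y|_{\partial M}=0$.

**Regularity.** Regard $Y$ as a distribution by means of $dV_g$. Testing (6) with $v$ compactly supported in $M^\circ$ shows that $Y$ solves (4) weakly. The computations leading to (4) remain valid for measures, because a $j$th derivative of $Y$ is only ever multiplied by a $C^j$ coefficient.

In coordinates, $S=0$ says
$$b_{ij}:=\partial_iX_j+\partial_jX_i=2\Gamma_{ij}^lX_l-2Nk_{ij},$$
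and we have the identity $2\partial_i\partial_jX_l=\partial_ib_{jl}+\partial_jb_{il}-\partial_lb_{ij}$. The second equation of (4) can be solved for $T$, hence for $\partial^2N$. Thus
$$\partial^2Y=B_1\,\partial Y+B_0\,Y,\tag{7}$$
with $B_1\in C^1$ and $B_0\in C^0$. In the end, $B_1=O(r^{-1-q})$ and $B_0=O(r^{-2-q})$.

The Euclidean trace of (7) has the form $\Delta_{\mathbb E}Y=\partial(B'Y)+B''Y$ with $B',B''$ continuous. The Newtonian kernel and its gradient lie in $L^p_{\rm loc}$ for $p<\frac n{n-1}$, so $Y$ does too. Whenever $Y\in L^p_{\rm loc}$ with $1<p<\infty$, elliptic regularity gives $Y\in W^{1,p}_{\rm loc}$, and then (7) gives $Y\in W^{2,p}_{\rm loc}$. Iterating with the Sobolev embedding gives $Y\in C^1$, and then $Y\in C^2$ by (7). Now (5) follows from (6).

**Convergence at infinity.** On the annulus $\{R\le r\le2R\}$ of the chosen end, the rescaled interpolation inequality reads
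$$\sup\big(|Y|+R|\partial Y|\big)\le CR^{-n}\int|Y|+CR^2\sup|\partial^2Y| .$$
By (7), the last term is at most $CR^{-q}$ times the left side, so it can be absorbed for large $R$. By (6), the other term is $O(R^\varepsilon)$. Hence $|Y|+r|\partial Y|=O(r^\varepsilon)$.

It follows that $\partial Y\to0$ and, by (7), that $\partial^2Y=O(r^{-2-\sigma})$. Integration along rays gives $\partial Y=O(r^{-1-\sigma})$. So $Y$ converges along each ray, and its oscillation on large spheres tends to zero. Thus $Y$ has a constant limit $(N_\infty,X_\infty)$.

**The value of the limit.** For $(y_0,y)\in\mathbb R\times\mathbb R^n$, put $Z=r^{2-n}y$. Choose a smooth $v=(h,w)$ supported in the chosen end such that, for large $r$,
$$h_{ij}=y_0r^{2-n}\delta_{ij},\qquad w_{ij}-w_{ll}\delta_{ij}=\partial_iZ_j+\partial_jZ_i-(\partial_lZ_l)\delta_{ij}.$$
Since $r^{2-n}$ is harmonic, $v$ solves the Euclidean linearized constraints for large $r$. Therefore $Lv=O(r^{-n-q})$, and $v\in\mathcal V$. Direct calculation gives
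$$\mathbb P(v)=(n-2)\omega_{n-1}\big(\tfrac{n-1}2y_0,\,-y\big),$$
which ranges over all of $\mathbb R^{n+1}$. By (3) and (5), $\mathbb P_a(v)$ equals the flux of $\mathbb U$ at infinity:
$$\mathbb P_a(v)=N_\infty\mathbb P_0(v)+X_\infty^i\mathbb P_i(v).$$
So $(N_\infty,X_\infty)$ is the $a$th standard basis vector. ∎

## 5. The multipliers form a parallel frame

Regard $Y=(N,X)$ as the section $N\mathbf n+X$ of the orthogonal sum $V=\mathbb R\mathbf n\oplus TM$, where $\langle\mathbf n,\mathbf n\rangle=-1$. Below, $\xi,\eta,\zeta$ are tangent to $M$. Define a metric connection on $V$ by
$$D_\xi\mathbf n=k\xi,\qquad D_\xi\eta=\nabla_\xi\eta+k(\xi,\eta)\mathbf n .$$
It satisfies $D_\xi\eta-D_\eta\xi=[\xi,\eta]$. Its curvature $\Omega(\xi,\eta)=[D_\xi,D_\eta]-D_{[\xi,\eta]}$ is skew-adjoint and is given by the Codazzi and Gauss expressions
$$\begin{aligned}
\Omega(\xi,\eta)\mathbf n&=(\nabla_\xi k)\eta-(\nabla_\eta k)\xi,\\
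(\Omega(\xi,\eta)\zeta)^{TM}&=\mathrm{Rm}(\xi,\eta)\zeta+k(\eta,\zeta)k\xi-k(\xi,\zeta)k\eta .
\end{aligned}$$
In particular, the cyclic sum of $\Omega(\xi,\eta)\zeta$ vanishes (the first Bianchi identity). The purely tangential part of $\Omega$ has the symmetries of a Riemann tensor, and its Ricci contraction is $Q=\mathrm{Ric}+\tau k-k^2$.

Define a skew-adjoint endomorphism $\Psi_\xi$ of $V$ by
$$\langle\Psi_\xi\eta,\zeta\rangle=\langle\Omega(\eta,\zeta)\xi,\mathbf n\rangle,\qquad\langle\Psi_\xi\mathbf n,\eta\rangle=Q(\xi,\eta).$$
Then $|\Psi|\le C|\Omega|$, where norms on $V$ come from the positive definite form $N^2+|X|^2$.

**Lemma 3.** *Let $Y$ be $C^2$, with $S=T=0$ on an open set. Define an endomorphism $F$ of $V$ by $F\xi=D_\xi Y$ and $F\mathbf n=\nabla N+kX$. Then, on that set,*
$$D_\xi F=\Omega(\xi,X)+N\Psi_\xi .\tag{8}$$

*Proof.* We have $D_\xi Y=\langle\nabla N+kX,\xi\rangle\mathbf n+\nabla_\xi X+Nk\xi$. So $S=0$ says that $F$ is skew-adjoint. Both sides of (8) are therefore skew-adjoint, and it suffices to compare their $(\eta,\zeta)$ and $(\mathbf n,\eta)$ components.

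By the definition of curvature, $(D_\xi F)\eta-(D_\eta F)\xi=\Omega(\xi,\eta)Y$. Together with the first Bianchi identity, this shows that
$$\langle(D_\xi F)\eta,\zeta\rangle-\langle\Omega(\eta,\zeta)\xi,Y\rangle$$
is symmetric in $\xi,\eta$. It is also skew in $\eta,\zeta$, so it vanishes. Since $\langle\Omega(\eta,\zeta)\xi,X\rangle=\langle\Omega(\xi,X)\eta,\zeta\rangle$, this is the $(\eta,\zeta)$ component of (8).

For the other component, skewness of $F$ gives
$$\begin{aligned}
\langle(D_\xi F)\mathbf n,\eta\rangle&=\langle\nabla_\xi(\nabla N+kX),\eta\rangle+\langle k\xi,\nabla_\eta X+Nk\eta\rangle\\
&=(\nabla^2N+\mathcal L_Xk+Nk^2)(\xi,\eta)+(\nabla_\xi k)(X,\eta)-(\nabla_Xk)(\xi,\eta)\\
&=(T+NQ)(\xi,\eta)+\langle\Omega(\xi,X)\mathbf n,\eta\rangle .
\end{aligned}$$
As $T=0$, this proves (8). ∎

**Lemma 4.** *The sections $Y_0,\dots,Y_n$ form a $D$-parallel Lorentz-orthonormal frame of $V$ on $M^\circ$.*

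*Proof.* The set where the $Y_a$ form a basis is open and contains the far part of the chosen end. Let $U$ be the component containing that part. Since $\mathcal C\cdot Y_a=0$ for every $a$, we have $\mathcal C=0$ on $U$. By (4), Lemma 3 applies to each $Y_a$ on $U$. Call the resulting endomorphisms $F_a$.

We will use the following observation twice.

> **(G)** Let $W$ be a $C^1$ section over $U$ of a tensor bundle built from $TM$ and $V$. Suppose that in each chart $|\partial W|\le\beta|W|$ with $\beta$ locally bounded. Suppose also that in the chosen end $\beta=O(r^{-1-\sigma})$ and $W\to0$. Then $W=0$.

Indeed, Gronwall's inequality along rays gives $|W(x)|\le C|W(tx)|$ for large $|x|$ and all $t\ge1$. So $W$ vanishes far out. Gronwall's inequality along paths then gives $W=0$ on $U$.

In a chart, use the frame $\mathbf n,\partial_1,\dots,\partial_n$ to write $D_i=\partial_i+A_i$ on sections and $D_i=\partial_i+[A_i,\cdot\,]$ on endomorphisms. The matrices $A_i$ are $C^1$, and they are $O(r^{-1-q})$ in the end. Put $\Omega_{ij}=\Omega(\partial_i,\partial_j)$.

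On $U$, write $\partial_l=\sum_ac_l^aY_a$. Then $\sum_ac^a_lN_a=0$ and $\sum_ac^a_lX_a=\partial_l$, so (8) gives
$$\Omega_{il}=\sum_ac_l^a\,D_iF_a .$$
Insert this into the second Bianchi identity $D_l\Omega_{ij}=D_j\Omega_{il}-D_i\Omega_{jl}$. The result is
$$D_l\Omega_{ij}=\sum_a\Big((\partial_jc_l^a)\,D_iF_a-(\partial_ic_l^a)\,D_jF_a-c_l^a\,[\Omega_{ij},F_a]\Big).\tag{9}$$
Since $A_i$, $c^a_l$ and $F_a$ are $C^1$, this calculation is valid in distributions. The right side is continuous, so $\Omega$ is $C^1$ on $U$.

By (8), $|DF_a|\le C|Y_a||\Omega|$. Thus (9) gives $|\partial\Omega|\le\beta|\Omega|$ with $\beta$ locally bounded. Far out in the end, Lemma 2 shows that $Y_a$ and $c^a_l$ are bounded, while $F_a$ and $\partial c^a_l$ are $O(r^{-1-\sigma})$. Hence $\beta=O(r^{-1-\sigma})$ there. Since $\Omega\to0$, (G) gives $\Omega=0$ on $U$.

Now (8) says $\partial_iF_a=-[A_i,F_a]$, and $F_a\to0$. By (G), $F_a=0$. So the $Y_a$ are parallel on $U$. Their Gram matrix is therefore constant, equal to its limit $\operatorname{diag}(-1,1,\dots,1)$. By continuity they are still a basis at every limit point of $U$ in $M^\circ$. Thus $U$ is open and closed in the connected manifold $M^\circ$, and $U=M^\circ$. ∎

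## 6. Proof of the theorem

**The boundary is empty.** Suppose it is not. The equation $\partial_iY_a=-A_iY_a$ has coefficients continuous up to $\partial M$. By Gronwall's inequality, the $Y_a$ and their derivatives are bounded near $\partial M$. Hence they extend to a $C^1$ orthonormal frame on $M$.

Let $\gamma$ be any smooth 1-form supported in the collar, and put $w=ds\otimes\gamma+\gamma\otimes ds$. Then $\operatorname{tr}_{\partial M}w=0$, so $v=(0,w)$ lies in $\mathcal V$, and $\mathbb P(v)=0$. By (3), (5) and the divergence theorem,
$$0=\int_{\partial M}\Big(w(X_a,\nu)-(\operatorname{tr}w)\langle X_a,\nu\rangle\Big)=\int_{\partial M}(\partial_\nu s)\,\gamma(X_a^\top),$$
where $X_a^\top$ is the part of $X_a$ tangent to $\partial M$. Since $\gamma$ is arbitrary and $\partial_\nu s>0$, we get $X_a^\top=0$. At a boundary point, the $n+1$ independent vectors $Y_a$ then lie in the plane spanned by $\mathbf n$ and $\nu$. This is a contradiction.

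**The embedding.** The parallel frame identifies $V$ with $M\times\mathbb R^{1,n}$ and $D$ with ordinary differentiation. The inclusion $TM\subset V$ becomes an $\mathbb R^{1,n}$-valued 1-form. This form is closed because $D_\xi\eta-D_\eta\xi=[\xi,\eta]$. On the universal cover it therefore equals $d\iota$ for a map
$$\iota=(\iota^0,\vec\iota\,):\widetilde M\to\mathbb R^{1,n}.$$
By construction, $\iota$ is an isometric immersion with unit normal $\mathbf n$. The equation $D_\xi\mathbf n=k\xi$ says that its second fundamental form is $k$.

The pullback of the Euclidean metric under $\vec\iota$ is $g+(d\iota^0)^2\ge g$, which is complete. So $\vec\iota:\widetilde M\to\mathbb R^n$ is a covering map, hence a diffeomorphism. Thus $\iota$ embeds $\widetilde M$ as an entire spacelike graph.

It remains to see that $\widetilde M=M$. For large $R$, the region $\{r\ge R\}$ of the chosen end is simply connected. Its preimage in $\widetilde M$ consists of disjoint copies, one for each sheet. Each copy is a closed noncompact subset of $\widetilde M\cong\mathbb R^n$ with compact boundary, so it contains the complement of a ball. Two such sets cannot be disjoint. Hence there is only one sheet, and $\iota$ embeds $M$.

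**The converse.** Finally, drop the assumption $E=0$, and suppose that $(M,g,k)$ embeds in Minkowski space. The Gauss equation gives $\mathrm{Rm}=O(|k|^2)=O(r^{-2-2q})$. The integrals in (B) are then $O(R^{n-2-2q})$, which tends to zero. So $E=0$, and $E\ge|P|$ gives $P=0$. ∎

## References

[B1] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986).

[B2] R. Bartnik, *Phase space for the Einstein equations*, Comm. Anal. Geom. 13 (2005).

[BC] R. Beig and P. T. Chruściel, *Killing vectors in asymptotically flat space-times I*, J. Math. Phys. 37 (1996).

[CH] J. Corvino and L.-H. Huang, *Localized deformation for initial data sets with the dominant energy condition*, Calc. Var. Partial Differential Equations 59 (2020).

[CM] P. T. Chruściel and D. Maerten, *Killing vectors in asymptotically flat space-times II*, J. Math. Phys. 47 (2006).

[E] M. Eichmair, *The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight*, Comm. Math. Phys. 319 (2013).

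[HH] S. Hirsch and L.-H. Huang, *Monotonicity of causal Killing vectors and geometry of ADM mass minimizers*, arXiv:2510.10306.

[HKK] S. Hirsch, D. Kazaras and M. Khuri, *Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations*, arXiv:2002.01534.

[HKLZ] S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, *The hyperboloidal and spacetime positive mass theorem in all dimensions*, arXiv:2604.24746.

[HL1] L.-H. Huang and D. A. Lee, *Equality in the spacetime positive mass theorem*, Comm. Math. Phys. 376 (2020).

[HL2] L.-H. Huang and D. A. Lee, *Bartnik mass minimizing initial data sets and improvability of the dominant energy scalar*, J. Differential Geom. 126 (2024).

[HL3] L.-H. Huang and D. A. Lee, *Equality in the spacetime positive mass theorem II*, arXiv:2302.06040.

[HZ] S. Hirsch and Y. Zhang, *The case of equality for the spacetime positive mass theorem*, arXiv:2203.01984.

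[J] J. S. Jaracz, *Conformal deformations of initial data sets to the strict dominant energy condition using a spacetime Poisson equation*, arXiv:2405.12249.

[K] B. Kostant, *Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold*, Trans. Amer. Math. Soc. 80 (1955).

[LLU] D. A. Lee, M. Lesourd and R. Unger, *Density and positive mass theorems for initial data sets with boundary*, Comm. Math. Phys. 395 (2022).

[M] D. Maxwell, *Solutions of the Einstein constraint equations with apparent horizon boundaries*, Comm. Math. Phys. 253 (2005).

[MT] P. Miao and L.-F. Tam, *Evaluation of the ADM mass and center of mass via the Ricci tensor*, Proc. Amer. Math. Soc. 144 (2016).

[N] K. Nomizu, *On local and global existence of Killing vector fields*, Ann. of Math. 72 (1960).

[O] OpenAI, *The nonmaximal anti-de Sitter Penrose Inequality and original-data rigidity*, preprint (October 2026), github.com/openai/math.

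[SY] R. Schoen and S.-T. Yau, *Proof of the positive mass theorem II*, Comm. Math. Phys. 79 (1981).

[T] T.-Y. Tsang, *Positive mass theorem for initial data sets with arbitrary ends*, arXiv:2604.26978.
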